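\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cruc}[theorem]{Crucial Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\rest}{{\restriction}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\tm}{\operatorname{tm}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\eps}{\varepsilon}

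\title[Square brackets below the power set]{Square brackets below the power set:\\
a counterexample and a consistency proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shelah recently stated that, under mild cardinal arithmetic, a
$({<}\lambda)$-complete $\lambda^+$-cc forcing can give both
$2^\lambda=\mu>\theta$ and $\theta\to[\partial]^2_{\sigma,2}$ for all
$\sigma<\lambda$. A short argument shows that this statement is false for
$\lambda=\aleph_1$.

For $\lambda=\aleph_0$ we prove it over a ground model prepared by a highly
closed, cardinal preserving forcing. In particular,
$2^{\aleph_0}=\aleph_6$ together with $\aleph_5\to[\aleph_2]^2_{n,2}$ for all
finite $n$ is consistent relative to ZFC.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Erd\H os and Hajnal \cite{EH} asked whether
$2^{\aleph_0}\not\to[\aleph_1]^2_3$ is a theorem of ZFC. Shelah \cite{Sh276}
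forced the positive relation from a large cardinal. He weakened the assumption
in \cite{Sh288}, and in \cite{Sh546} he obtained larger homogeneous sets from a
Mahlo cardinal. The last paper asks for such relations with a continuum below
$\aleph_\omega$, and for relations on a cardinal below the power set. Both
questions are addressed by the main theorem of \cite[Theorem 0.2]{Sh1258},
which asserts the following (see Definition \ref{arrow} for the notation).

\begin{itemize}
\item[$(\star)$] Suppose that
$\lambda=\lambda^{<\lambda}<\partial=\partial^\lambda$, that
$2^{\partial^{+\ell}}=\partial^{+\ell+1}$ for $\ell\le2$, and that
$\partial^{+4}\le\theta<\mu=\mu^\theta$. Then some $({<}\lambda)$-complete
$\lambda^+$-cc forcing of size $\mu$ forces $2^\lambda=\mu$ and
$\theta\to[\partial]^2_{\sigma,2}$ for all $\sigma<\lambda$.
\end{itemize}

Our aim was a simpler proof of $(\star)$. No proof at full strength is
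possible, because $(\star)$ is false.

\begin{theorem}\label{A}
Assume GCH. Let $\sigma$ be infinite, $\lambda=\sigma^+$,
$\partial=\lambda^{+3}$, and let $\theta>\partial$ be regular. Every
$({<}\lambda)$-complete $\lambda^+$-cc forcing that forces
$2^\lambda\ge\theta^{++}$ also forces
$\theta\not\to[\partial]^2_{\sigma,2}$.

In particular, under GCH the cardinals
$(\lambda,\partial,\theta,\mu)=(\aleph_1,\aleph_4,\aleph_8,\aleph_{10})$
satisfy the assumptions of $(\star)$ but not its conclusion.
\end{theorem}

The proof occupies \S\ref{counter}. The case $\lambda=\aleph_0$, which is the
one relevant to the Erd\H os--Hajnal problem, survives in the following form.

\begin{theorem}\label{B}
Suppose that $\aleph_0<\partial=\partial^{\aleph_0}$, $2^\partial=\partial^+$,
$2^{\partial^+}=\partial^{++}$ and $\partial^{+3}\le\theta<\mu=\mu^\theta$.
There is a $({<}\partial^{++})$-complete $\partial^{+3}$-cc forcing $\bbR$ of
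size $\mu$ such that, in $V^{\bbR}$, some ccc forcing $\bbP$ of size $\mu$
forces $2^{\aleph_0}=\mu$ and $\theta\to[\partial]^2_{n,2}$ for all $n<\omega$.
\end{theorem}

\begin{proof}
It is enough to treat $\theta=\partial^{+3}$. Apply Fact \ref{prep} and then
Conclusion \ref{concl}.
\end{proof}

No cardinals or cofinalities are changed. Starting from GCH with
$(\partial,\theta,\mu)=(\aleph_2,\aleph_5,\aleph_6)$, we get the configuration
announced in \cite[Theorem 0.1]{Sh1258}.

Theorem \ref{B} needs one successor and one instance of GCH fewer than
$(\star)$. It falls short of $(\star)$ in two ways: it treats only
$\lambda=\aleph_0$, and the ccc forcing is found in $V^{\bbR}$ instead of $V$.
We do not know whether $\bbR$ can be omitted, so the literal statement of
\cite[Theorem 0.1]{Sh1258} is neither proved nor refuted here. We also leave
open the cases of $(\star)$ with uncountable $\lambda$ to which the argument
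of \S\ref{counter} does not apply, such as $\mu=\theta^+$.

The plan of the forcing is Shelah's \cite{Sh276,Sh1258}. Each step adds a
subset of a two-dimensional $\Delta$-system, and conditions carry explicit
witnesses for the colours. The two colours come from the two orders of a split
pair, and the remaining pairs are handled by copying. Fact \ref{delta} is a
version of his $\Delta$-system lemma; see \cite{Sh289,Sh1258} and \cite{LH}.
The difficulty caused by systems with long common initial segments is pointed
out in \cite{Sh546}. Our promises are a form of the preassignment of colours of
\cite{ARS}, and iterations with restricted memory and controlled overlaps are
used in \cite{GN}. The forcing $\bbR$ follows the familiar way of adding
squares and morasses by approximations.

The conditions of $\bbP$ are finite sets of pairs of ordinals. They involve no
names or models, and one gluing observation does the amalgamations. No result
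of \cite{Sh1258} is used.

\subsection{Preliminaries}

\begin{definition}\label{arrow}
The relation $\theta\to[\partial]^2_{\sigma,2}$ says that every
$c:[\theta]^2\to\sigma$ takes at most two values on $[H]^2$ for some
$H\in[\theta]^\partial$.
\end{definition}

Besides basic forcing and the $\Delta$-system lemma, we use two classical
results.
\begin{itemize}
\item Sierpi\'nski's lemma \cite[Lemma 9.5]{Je}: the lexicographic order on
${}^\lambda2$ has no strictly monotone sequence of length $\lambda^+$.
\item The free set theorem \cite{Ha}: if $\partial^+<\kappa$ and
$f:\kappa\to[\kappa]^{\le\partial}$, then there is $U\in[\kappa]^\kappa$ with
$k\notin f(l)$ for all distinct $k,l\in U$.
\end{itemize}

\begin{notation}
Outside \S\ref{counter}, the cardinals $\partial,\mu$ are as in Theorem
\ref{B}, $\kappa=\partial^{++}$ and $\theta=\kappa^+$. So
$\cf(\partial)>\omega$, $\cf(\mu)>\theta$, $\kappa^{<\kappa}=\kappa$, and
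$\nu^\partial<\kappa$ for all $\nu<\kappa$. Let $T$ be the set of nonempty
finite sequences of natural numbers. When convenient, we identify $T$ with
$\omega\subseteq\partial$.
\end{notation}

\begin{definition}\label{system}
(1) A \emph{system} $S$ of limit length $\delta\le\kappa$ consists of:
\begin{enumerate}[(a)]
\item sets $J_0,J_1,J_2\subseteq\partial$ with $J_1\ne\emptyset$, and distinct
ordinals $S(u,i)<\mu$ for $u\in[\delta]^{\le2}$ and $i\in J_{|u|}$;
\item for each $k<\delta$, a set $Y_k\in[\mu]^{\le\partial}$ and a \emph{label}
in $H(\kappa)$.
\end{enumerate}
Put
\[
E_u=\{S(u,i):i\in J_{|u|}\},\qquad N_u=\bigcup_{v\subseteq u}E_v,\qquad
W(S)=\bigcup_uE_u\cup\bigcup_kY_k.
\]
We write $E_k,E_{kl},N_k,N_{kl}$ without braces. The $l$-th \emph{layer} is
$E_l\cup\bigcup_{k<l}E_{kl}$. The layers are nonempty and pairwise disjoint.

(2) A \emph{subsystem} is obtained by keeping a set of indices of limit order
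type and renumbering it increasingly.

(3) $S$ \emph{escapes} a set $X$ if all its layers from some point on are
disjoint from $X$.

(4) $S$ and $S'$ are \emph{twins} if they have the same length, the same
$J_0,J_1,J_2$ and the same sequence of labels, and $S(u,i)=S'(v,j)$ implies
$(u,i)=(v,j)$.
\end{definition}

\section{The counterexample}\label{counter}

A \emph{rectangle} is a set $\{a,a'\}\times\{b,b'\}$ with $a\ne a'$ and
$b\ne b'$. The following colouring goes back to Erd\H os and Kakutani
\cite{EKak}.

\begin{observation}\label{rect}
If $\sigma$ is infinite and $\lambda=\sigma^+$, then some function from
$\lambda\times\lambda$ into a set of size $\sigma$ is constant on no rectangle.
\end{observation}

\begin{proof}
Fix injections $e_\xi:\xi+1\to\sigma$ for $\xi<\lambda$. Send $(\xi,\eta)$ to
$(0,e_\xi(\eta))$ if $\eta\le\xi$, and to $(1,e_\eta(\xi))$ otherwise. Consider
the largest ordinal occurring in a rectangle. If it indexes a row, the two
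entries of that row differ. If not, it indexes a column, and the two entries of
that column differ.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The forcing preserves cardinals and adds no sequences of length $<\lambda$. As
$|{}^{<\lambda}2|=\lambda$, we can fix
$F:{}^{<\lambda}2\times{}^{<\lambda}2\to\sigma$ that is constant on no
rectangle. Suppose that some condition forces
$\theta\to[\partial]^2_{\sigma,2}$, and consider only its extensions.

In the generic extension choose distinct $y_a\in{}^\lambda2$ for
$a<\theta^{++}$. For $\alpha<\beta<\theta$, let $\Delta(\alpha,\beta)$ be the
first place where $y_\alpha$ and $y_\beta$ differ. Call the pair
\emph{increasing} if $y_\alpha<_{\rm lex}y_\beta$. For $a,b<\theta^{++}$ define
\[
c_{ab}(\alpha,\beta)=
\begin{cases}
F\bigl(y_a\rest\Delta(\alpha,\beta),\,y_b\rest\Delta(\alpha,\beta)\bigr)
 &\text{if the pair is increasing},\\
\text{a new colour } * &\text{otherwise}.
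\end{cases}
\]
Let $h_{ab}:\partial\to\theta$ list without repetition a set $H_{ab}$ on which
$c_{ab}$ takes at most two values. By Sierpi\'nski's lemma, one of them is $*$.
So all increasing pairs from $H_{ab}$ have one colour $n_{ab}<\sigma$. Fix in
$V$ a sequence of names for these objects.

\smallskip\noindent
$(*)_1$ \emph{In $V$ there are $A\in[\theta^+]^{\lambda^+}$,
$B\in[\theta^{++}]^{\lambda^{++}}$ and $Z:\partial\to[\theta]^{\le\lambda}$ such
that $h_{ab}(i)\in Z(i)$ is forced for all $a\in A$, $b\in B$ and
$i<\partial$.}

Let $Z_{ab}(i)$ be the set of possible values of $h_{ab}(i)$. It has size at
most $\lambda$ by the chain condition. Hence there are only
$\theta^\partial=\theta$ possibilities for the function $Z_{ab}$. For each
$b<\theta^{++}$ choose $A_b\in[\theta^+]^{\lambda^+}$ on which $a\mapsto Z_{ab}$
has a constant value $Z_b$. There are only $\theta^+$ possible pairs
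$(A_b,Z_b)$, so one of them occurs for at least $\lambda^{++}$ many $b$.

\smallskip\noindent
$(*)_2$ \emph{In the extension there is a rectangle $Q\subseteq A\times B$ on
which $n_{ab}$ is constant and such that $H=\bigcap_{(a,b)\in Q}H_{ab}$ has size
$\partial$.}

Fix $i<\partial$. The map $(a,b)\mapsto(h_{ab}(i),n_{ab})$ takes at most
$\lambda$ values on $A\times B$. So for each $b\in B$ there are $a\ne a'$ in $A$
such that $(a,b)$ and $(a',b)$ get the same value. There are only $\lambda^+$
choices for $a$, $a'$ and this value, so two members of $B$ give the same
choice. Thus the map is constant on some rectangle $Q_i$. There are only
$\lambda^{++}<\partial$ rectangles in $A\times B$, so one of them is $Q_i$ for
$\partial$ many $i$.

\smallskip
Write $Q=\{a,a'\}\times\{b,b'\}$. Take $\xi<\lambda$ with
$y_a\rest\xi\ne y_{a'}\rest\xi$ and $y_b\rest\xi\ne y_{b'}\rest\xi$. Since
$2^{|\xi|}\le\lambda$, there are $\lambda^+$ many $\alpha\in H$ with the same
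$y_\alpha\rest\xi$. By Sierpi\'nski's lemma they include an increasing pair
$\alpha<\beta$, and $\Delta=\Delta(\alpha,\beta)\ge\xi$. The four colourings
indexed by $Q$ give this pair the same colour. So $F$ is constant on the
rectangle
$\{y_a\rest\Delta,y_{a'}\rest\Delta\}\times\{y_b\rest\Delta,y_{b'}\rest\Delta\}$,
a contradiction.
\end{proof}

\begin{remark}
There is a corresponding gap in the proof of \cite[Crucial Claim 1.6]{Sh1258}.
Step $(*)_4$ there uses the overlap bound $u_{\beta,\gamma}$ for all stages
$\gamma<\beta$ in the heart of a $\Delta$-system. Definition 1.3(1)(d) of that
paper supplies it only when $\gamma$ lies in one of the models attached to
$\beta$. Other stages may use largely the same coordinates as $\beta$. This gap
is present also for $\lambda=\aleph_0$, and the next section is designed to
handle such overlaps.
\end{remark}

\section{The forcing}

We work under the following hypothesis until Fact \ref{prep}, where it is
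forced.

\begin{hypothesis}\label{hyp}
There are a family $\cS$ of systems of length $\le\partial$ and a \emph{time}
function $\tm:\cS\to\kappa\setminus\{0\}$ such that:
\begin{enumerate}[(a)]
\item $\cS$ is closed under initial segments of limit length;
\item members of $\cS$ with the same time are twins;
\item if $\tm(S')<\tm(S)$, then $S$ escapes $W(S')$;
\item every system of length $\kappa$ has a subsystem of length $\partial$ in
$\cS$.
\end{enumerate}
\end{hypothesis}

By (c), systems with different times will not interfere. Twins may share their
sets $E_k$ and $E_{kl}$ in part. Promises (Definition \ref{promise}) deal with
the shared parts of $E_k$, and coherent trees (Definition \ref{uniform}) with
those of $E_{kl}$.

\begin{observation}\label{obs}
(1) If $S,S'\in\cS$ and $W(S')\subseteq W(S)$, then $\tm(S')\le\tm(S)$. The
inequality is strict if $S'$ is a proper initial segment of $S$.

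(2) There are $Z_\tau\subseteq\mu$ for $\tau<\kappa$ such that, for any disjoint
$X,X'\in[\mu]^{\le\partial}$, some $Z_\tau$ includes $X$ and is disjoint from
$X'$.
\end{observation}

\begin{proof}
(1) $S'$ does not escape $W(S)$, and twins have equal length.

(2) (Compare \cite{EKar}.) Let $Z_\tau$ consist of all $S(\emptyset,i)$ with
$\tm(S)=\tau$ and $i$ even. Take a system of length $\kappa$ in which
$E_\emptyset=X\cup X'$, with $X$ indexed by even ordinals and $X'$ by odd ones.
It has a subsystem in $\cS$. By \ref{hyp}(b), the time of that subsystem is as
required.
\end{proof}

Fix such sets $Z_\tau$.

\begin{definition}\label{iter}
(1) An \emph{iteration} of length $\gamma^*$ assigns to each \emph{stage}
$\beta<\gamma^*$:
\begin{enumerate}[(a)]
\item a \emph{memory} $W_\beta\in[\beta]^{\le\partial}$, such that
$W_\gamma\subseteq W_\beta$ for $\gamma\in W_\beta$;
\item for each $u\subseteq\partial$ of size $1$ or $2$, a family
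$\Gamma_\beta(u)$ of finite subsets of $W_\beta\times\partial$, called the
\emph{certificates} for $u$.
\end{enumerate}

(2) For $p\subseteq\gamma^*\times\partial$, let $p(\beta)=\{k:(\beta,k)\in p\}$
and $p\rest D=p\cap(D\times\partial)$. A finite $p$ is a \emph{condition} if,
for each $\beta$ and each $u\subseteq p(\beta)$ of size $1$ or $2$, it includes a
member of $\Gamma_\beta(u)$. The conditions form the forcing $\bbP$, in which
larger sets are stronger.

(3) A set $D$ of stages is \emph{closed} if $W_\beta\subseteq D$ for all
$\beta\in D$. Then $\bbP_D=\{p\in\bbP:\dom(p)\subseteq D\}$. An
\emph{isomorphism} of closed sets is a bijection that preserves memories and
certificates; it acts on the first coordinates of pairs.

(4) A stage $\beta$ is \emph{Cohen} if $W_\beta=\emptyset$, and
$\Gamma_\beta(u)$ is $\{\emptyset\}$ when $u$ is a chain in $T$ and is empty
otherwise. Such a stage adds a Cohen real.
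\end{definition}

Unions and intersections of closed sets are closed. The restriction of a
condition to a closed set is a condition.

\begin{observation}[Gluing]\label{glue}
Suppose that finitely many conditions $p_j$ are given, and that for each stage
$\beta$ one of the sets $p_j(\beta)$ includes the others. Then $\bigcup_jp_j$ is
a condition.

In particular, if $D$ is closed, $p\in\bbP$ and
$p\rest D\subseteq q\in\bbP_D$, then $p\cup q\in\bbP$. So $\bbP_D$ is a complete
subforcing of $\bbP$. \qed
\end{observation}

\begin{definition}\label{promise}
Fix $Z\subseteq\mu$. A \emph{$Z$-pair} is a pair $(q^0,q^1)$ of conditions with
$q^0\rest Z=q^1\rest Z$. It is \emph{over} $p$ if $p\subseteq q^0\cap q^1$. It
\emph{meets} a set $O$ of pairs if $o^0\subseteq q^0$ and $o^1\subseteq q^1$ for
some $(o^0,o^1)\in O$.

A \emph{promise} is a pair $(p,O)$ with $p\in\bbP$. A set $\cK$ of promises is
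\emph{$Z$-consistent} if, for every $q\in\bbP$ and any finitely many
$(p_j,O_j)\in\cK$ with $p_j\subseteq q$, some $Z$-pair over $q$ meets all the
$O_j$.
\end{definition}

\begin{claim}\label{choose}
(1) $Z$-consistency passes to subsets and to unions of chains. It is preserved
when the iteration is lengthened.

(2) Let $\cK$ be $Z$-consistent and $p\in\bbP$. Suppose that every $Z$-pair can
be extended to a $Z$-pair meeting one of $O_1,\dots,O_m$. Then
$\cK\cup\{(p',O_j)\}$ is $Z$-consistent for some $p'\supseteq p$ and some $j$.
\end{claim}

\begin{proof}
(1) Only the last assertion needs a proof. Given $q$, find a $Z$-pair over the
restriction of $q$ to the old stages, and add $q$ to both of its members.

(2) Suppose not. Starting with $p_0=p$, the failure of $(p_{j-1},O_j)$ gives a
condition $p_j\supseteq p_{j-1}$ and finitely many promises from $\cK$ with first
coordinates included in $p_j$, such that no $Z$-pair over $p_j$ meets $O_j$
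together with the sets in these promises. Some $Z$-pair over $p_m$ meets the
sets in all the promises used for $j=1,\dots,m$. Extend it to meet some $O_j$.
This contradicts the choice of $p_j$.
\end{proof}

\begin{definition}\label{uniform}
Let $S$ be a system whose sets $E_u$ consist of stages. Put
\[
C=\{(u,i):u\subseteq\{0,1\},\ i\in J_{|u|}\},\qquad A=\{(u,i)\in C:|u|\le1\}.
\]
For $k\ne l$, define $s_{kl}:C\to N_{kl}$ by substituting $k$ for $0$ and $l$ for
$1$, and then applying $S$.

(1) $S$ is \emph{uniform} if all $N_u$ are closed, and all $s_{kl}$ with $k<l$
pull the memories and certificates back to the same structure on $C$. This
structure defines a forcing $\bbP_C$, in which $A$ is closed. In a uniform
system all $N_k$ are canonically isomorphic, so $s_{kl}\rest A$ is an
isomorphism onto $N_k\cup N_l$ also when $k>l$.

(2) For $w,w'\in\bbP_C$, say that $w'$ \emph{obeys} $w$ if, for every
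$\eps\in C\setminus A$, either $w(\eps)\subseteq w'(\eps)$, or the restrictions
of $w$ and $w'$ to $A\cap W_\eps$ are incompatible. Every extension of $w'$ then
obeys $w$.

(3) A \emph{coherent tree} is a family $\bar w=\langle w_t:t\in T\rangle$ in
$\bbP_C$ in which $w_{t'}$ obeys $w_t$ whenever $t'$ extends $t$.

(4) Suppose that $\bar w$ is a coherent tree and $\zeta$ is a Cohen stage that
lies in no $N_u$. For $k\ne l$ and $t,t'\in T$ put
\begin{gather*}
w_t[k,l]=s_{kl}(w_t)\cup\{(\zeta,t)\},\\
w^0_t[k]=w_t[k,l]\rest(N_k\cup\{\zeta\}),\qquad
w^1_t[l]=w_t[k,l]\rest(N_l\cup\{\zeta\}),\\
b_{t,t'}[k]=w^0_t[k]\cup w^1_{t'}[k].
\end{gather*}
The sets $w^0_t[k]$ and $w^1_t[l]$ do not depend on the omitted index, and
$w_t[k,l]$ is a condition if $k<l$. For $T^*\subseteq T$ let
\[
O_k(T^*)=\{(b_{t,t'}[k],\,b_{t',t}[k]):t,t'\in T^*\}.
\]
\end{definition}

\begin{claim}\label{tree}
Suppose that $S$ is uniform and $\bbP$ is ccc. Every dense subset of $\bbP_C$
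contains a coherent tree $\bar w$ such that, for each finite sequence $t$
(possibly empty), $\{w_{t^\frown m}\rest A:m<\omega\}$ is predense in $\bbP_A$.
\end{claim}

\begin{proof}
Suppose that $w_0,\dots,w_{m-1}\in\bbP_C$, each obeying the earlier ones, and let
$a\in\bbP_A$. We find $w\supseteq a$ obeying all of them.

Extend $a$ to $r\in\bbP_A$ such that, for each of the finitely many pairs
$(j,\eps)$ with $\eps\in\dom(w_j)\setminus A$, the condition
$w_j\rest(A\cap W_\eps)$ is included in $r$ or incompatible with $r$. Call
$(j,\eps)$ \emph{active} in the first case, and let
\[
w=r\cup\bigcup\{w_j\rest(W_\eps\cup\{\eps\}):(j,\eps)\text{ is active}\}.
\]
At stages in $A$, the condition $r$ includes all contributions. At a stage
$\eps\notin A$, the nonempty contributions are the sets $w_j(\eps)$ with
$(j,\eps)$ active. These form a chain by obedience. So $w$ is a condition by
gluing. If $(j,\eps)$ is active, then $w_j(\eps)\subseteq w(\eps)$. If it is not,
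then $w_j\rest(A\cap W_\eps)$ is incompatible with $r$, and hence, by gluing,
with $r\rest(A\cap W_\eps)$. So $w$ obeys every $w_j$.

Now build the tree by recursion. Consider the members of the dense set that obey
the conditions already attached to $t$ and to its initial segments. We have
shown that their restrictions to $A$ are dense in $\bbP_A$. By the ccc,
countably many of these restrictions are predense. List the corresponding
conditions as $w_{t^\frown m}$, $m<\omega$.
\end{proof}

\begin{definition}\label{good}
(1) A stage $\beta$ is \emph{homogenizing} if it comes with
$S$, $\bar w$, $\zeta$, $T^*$ and $\langle p_k,\tau_k:k<\delta\rangle$ such that:
\begin{enumerate}[(a)]
\item $S\in\cS$ is uniform, its length $\delta$ has uncountable cofinality, and
$W_\beta=W(S)$;
\item $\bar w$ and $\zeta$ are as in \ref{uniform}(4), and $T^*\subseteq T$;
\item each $Y_k$ is closed, $\zeta\in Y_k$ and $p_k\in\bbP_{Y_k}$;
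\item $N_\emptyset\cup\{\zeta\}\subseteq Z_{\tau_k}$, and the label of $k$ is
$(C,\bar w,\zeta,\tau_k)$, where $C$ is taken with its structure;
\item for $k<\delta$, the only certificate for $\{k\}$ is $p_k$; for $k<l<\delta$,
the certificates for $\{k,l\}$ are the sets
\[
b_{t,t'}[k]\cup b_{t',t}[l]\cup w_t[k,l]\qquad(t,t'\in T^*);
\]
and there are no other certificates.
\end{enumerate}
We add a superscript $\beta$ to these objects when needed. Put
$\tm(\beta)=\tm(S)$. Cohen stages have time $0$.

(2) An iteration is \emph{good} if every stage is Cohen or homogenizing and, for
each $\tau<\kappa$, the set $\cK_\tau$ of all promises $(p_k,O_k(T^*))$ with
$\tau_k=\tau$, taken from all homogenizing stages, is $Z_\tau$-consistent.
\end{definition}

\begin{claim}\label{time}
Let $\beta$ be a homogenizing stage of a good iteration, with a system $S$ of
length $\delta$.

(1) Every $\gamma\in W_\beta$ has $\tm(\gamma)<\tm(\beta)$.

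(2) Suppose that $\delta'<\delta$ has uncountable cofinality. Append a new last
stage $\beta'$ whose data are those of $\beta$ restricted to $\delta'$. Then the
iteration remains good, and $\tm(\beta')<\tm(\beta)$.
\end{claim}

\begin{proof}
(1) For some limit $\delta'<\delta$, the closed set $W(S\rest\delta')$ contains
$\gamma$, and so includes $W_\gamma$. Apply \ref{obs}(1).

(2) No new promise is made. Apply \ref{hyp}(a), \ref{choose}(1) and
\ref{obs}(1).
\end{proof}

\begin{cruc}\label{ccc}
The forcing of a good iteration is ccc.
\end{cruc}

\begin{proof}
By the $\Delta$-system lemma and gluing, it is enough to show that $\bbP_D$ is
ccc when $D$ is the closure of a finite set of stages. We do this for all good
iterations at once, by induction on the largest time $\tau$ of a stage in $D$.
If $\tau=0$, then $\bbP_D$ is countable.

Let $\tau>0$, and let $F$ be the set of stages in $D$ with time $\tau$. By
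\ref{time}(1), $F$ is finite and $D^-=D\setminus F$ is closed. The systems
$S^\beta$ for $\beta\in F$ are twins. So they have the same length $\delta$ and
the same $C,\bar w,\zeta$ and $\tau_k$.

Let $p_\xi\in\bbP_D$ for $\xi<\omega_1$, and put
$u_\xi=\bigcup_{\beta\in F}p_\xi(\beta)$. Passing to an uncountable subfamily, we
may assume the following.

\smallskip\noindent$(*)_1$
\begin{enumerate}[(a)]
\item $u_\xi=\{k_\xi(0)<\dots<k_\xi(m-1)\}$, and each sequence
$\langle k_\xi(i):\xi<\omega_1\rangle$ is constant or strictly increasing.
\item For $\beta\in F$, the set $I_\beta=\{i:k_\xi(i)\in p_\xi(\beta)\}$ does not
depend on $\xi$.
\item For $\beta\in F$ and distinct $i,j\in I_\beta$, there are
$t,t'\in T^{*\beta}$ such that
$b^\beta_{t,t'}[k_\xi(i)]\cup b^\beta_{t',t}[k_\xi(j)]\subseteq p_\xi$ for all
$\xi$.
\end{enumerate}
Call $i$ \emph{fixed} if its sequence is constant. Otherwise call $i$
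\emph{high} if its sequence has supremum $\delta$, and \emph{low} if not.

We first pass the low indices to stages of smaller time. If there are any, let
$\delta'<\delta$ be the largest supremum of their sequences. For each
$\beta\in F$, append a stage $\beta'$ as in \ref{time}(2). In any case,
\[
\bar p_\xi=(p_\xi\rest D^-)\cup
\{(\beta',k_\xi(i)):\beta\in F,\ i\in I_\beta\text{ is low}\}
\]
is a condition, and all stages in its domain have time $<\tau$.

\smallskip\noindent
$(*)_2$ \emph{Put $V_k=\bigcup_{\beta\in F}E^\beta_k$. There are conditions
$q^0_\xi,q^1_\xi\supseteq\bar p_\xi$, using only stages of time $<\tau$, that
agree outside $\bigcup\{V_{k_\xi(i)}:i\text{ high}\}$, and such that
$(q^0_\xi,q^1_\xi)$ meets $O^\beta_{k_\xi(i)}(T^{*\beta})$ whenever $\beta\in F$
and $i\in I_\beta$ is high.}

Start with $(\bar p_\xi,\bar p_\xi)$ and treat the high $i$ one at a time. Let
$(q^0,q^1)$ be the current pair, let $k=k_\xi(i)$, and consider the closed set
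$M=\{\zeta\}\cup\bigcup_{\beta\in F}N^\beta_k$. As the systems are twins, $M$ is
disjoint from $V_l$ for $l\ne k$. So $q^0\rest M=q^1\rest M$.

For each $\beta$ with $i\in I_\beta$, the condition $q^0$ includes the
certificate for $\{k\}$ at $\beta$. By the consistency of $\cK_{\tau_k}$, some
$Z_{\tau_k}$-pair $(r^0,r^1)$ over $q^0$ meets all the corresponding sets
$O^\beta_k(T^{*\beta})$. Replace $q^j$ by $q^j\cup(r^j\rest M)$ for $j=0,1$. These
are conditions by gluing, and the new pair meets the same sets. Since
$M\setminus V_k\subseteq Z_{\tau_k}$, new disagreements occur only in $V_k$. This
proves $(*)_2$.

\smallskip
Let $d_\xi=\dom(q^0_\xi)\cup\dom(q^1_\xi)$. Let $v_\xi$ be the union of $u_\xi$
and all $u\in[\delta]^2$ such that $E^\beta_u$ meets $d_\xi$ for some
$\beta\in F$. This is a finite set. Thinning out again, we may assume the
following.

\smallskip\noindent$(*)_3$
\begin{enumerate}[(a)]
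\item The nodes $t,t'$ that witness each instance of $(*)_2$ do not depend on
$\xi$.
\item The $d_\xi$ form a $\Delta$-system. Let $D'$ be the closure of its root.
\item The $v_\xi$ form a $\Delta$-system whose root contains no $k_\xi(i)$ with
$i$ not fixed.
\item If $i$ is high and $\beta\in F$, then all layers of $S^\beta$ from
$k_\xi(i)$ on are disjoint from $D'$.
\end{enumerate}
For (d), note that $D'$ is the closure of finitely many stages of time $<\tau$.
So each $S^\beta$ escapes $D'$ by \ref{hyp}(c), and it suffices to discard
countably many $\xi$.

By (d), $q^0_\xi\rest D'=q^1_\xi\rest D'$. By the induction hypothesis there are
$\xi\ne\eta$ and $r\in\bbP_{D'}$ that extends $q^0_\xi\rest D'$ and
$q^1_\eta\rest D'$. By (b) and gluing,
\[
q=r\cup q^0_\xi\cup q^1_\eta
\]
is a condition. It uses no stage of $F$. We shall extend it, still without using
$F$, to a condition $q'$ that includes a certificate for every pair from
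$p_\xi(\beta)\cup p_\eta(\beta)$, for every $\beta\in F$. Then
$q'\cup p_\xi\cup p_\eta$ is a condition, and its restriction to $D$ shows that
$p_\xi$ and $p_\eta$ are compatible.

The only pairs that need attention are $\{k,l\}$ with $k=k_\xi(i)$ and
$l=k_\eta(j)$, where $i,j\in I_\beta$ are not fixed. If both are low, then
$k,l\in q(\beta')$, so $q$ already includes a certificate. Suppose that at least
one is high. Then:

\smallskip\noindent
$(*)_4$ \emph{$\dom(q)\cap E^\beta_{kl}=\emptyset$, and there are
$t,t'\in T^{*\beta}$ with
$b^\beta_{t,t'}[k]\cup b^\beta_{t',t}[l]\subseteq q$.}

Indeed, $E^\beta_{kl}$ is disjoint from $D'$ by $(*)_3$(d). It is disjoint from
$d_\xi$ and $d_\eta$ because $l\notin v_\xi$ and $k\notin v_\eta$. The nodes come
from $(*)_1$(c) if $i\ne j$, and from $(*)_2$ and $(*)_3$(a) if $i=j$.

\smallskip
The statement $(*)_4$ is symmetric in $k$ and $l$, so rename them to have $k<l$.
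To complete a certificate it remains to add the condition $w^\beta_t[k,l]$. Its
part outside $E^\beta_{kl}$ is already in $q$. Let $q'$ be the union of $q$ and
all these finitely many conditions. We check that gluing applies.

The only stages at which $q$ does not include all contributions lie in the sets
$E^\beta_{kl}$ just considered, and there $q$ is empty. Suppose that
$w^\beta_t[k,l]$ and $w^{\beta_1}_{t_1}[k_1,l_1]$ both use such a stage $\gamma$.
Then $\gamma\in E^\beta_{kl}\cap E^{\beta_1}_{k_1l_1}$. As the systems are twins,
$(k_1,l_1)=(k,l)$, and $\gamma=s^\beta_{kl}(\eps)=s^{\beta_1}_{kl}(\eps)$ for some
$\eps\in C\setminus A$. Both maps send $W_\eps$ onto $W_\gamma$, so, again by the
twin property, they agree on $W_\eps$.

Thus one isomorphism copies both $w_t\rest(A\cap W_\eps)$ and
$w_{t_1}\rest(A\cap W_\eps)$ into $q$, and these restrictions are compatible. The
nodes $t$ and $t_1$ are comparable, since both belong to $q(\zeta)$. By
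coherence, one of $w_t(\eps)$ and $w_{t_1}(\eps)$ includes the other. So the
contributions at $\gamma$ form a chain, and $q'$ is a condition.
\end{proof}

\begin{claim}\label{step}
Consider a good iteration of length $\beta\in[\theta,\mu)$ whose first $\theta$
stages are Cohen. Let $p\in\bbP$ and $0<n<\omega$, and let $\dot c$ name a
function from $[\theta]^2$ to $n$. We can append a stage $\beta$ so that the
iteration remains good and some extension of $p$ forces that $\dot c$ takes at
most two values on the pairs from some set of size $\partial$.
\end{claim}

\begin{proof}
By \ref{ccc} and Fact \ref{delta} below, there are a uniform system $S$ of length
$\kappa$, an increasing sequence $\langle\alpha_k:k<\kappa\rangle$ in $\theta$,
and a dense set of $w\in\bbP_C$ having a colour $\col(w)<n$ such that
\[
s_{kl}(w)\Vdash\dot c(\alpha_k,\alpha_l)=\col(w)\qquad\text{for all }k<l.
\]
Take a tree $\bar w$ in this dense set as in \ref{tree}. For $I\in[n]^{\le2}$, let
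$T_I=\{t:\col(w_t)\in I\}$. Choose $\zeta\in\kappa\setminus N_\emptyset$. After
discarding at most two indices, $\zeta$ lies in no $N_u$. By \ref{obs}(2), choose
$\tau_k$ such that $Z_{\tau_k}$ includes $N_\emptyset\cup\{\zeta\}$ and is
disjoint from $E_k$.

\smallskip\noindent
$(*)$ \emph{Every $Z_{\tau_k}$-pair $(q^0,q^1)$ extends to one that meets some
$O_k(T_I)$.}

Let $A_0,A_1\subseteq A$ be the two copies of $N_k$, corresponding to the indices
$0$ and $1$. Copy $q^0\rest N_k$ to $A_0$ and $q^1\rest N_k$ to $A_1$. The copies
agree on $A_0\cap A_1$, so their union is some $a\in\bbP_A$. Let $t_0$ be the
longest node in $q^0(\zeta)=q^1(\zeta)$, or the empty sequence if there is none.
Choose an immediate successor $t$ of $t_0$ and $a'\in\bbP_A$ that extends both
$a$ and $w_t\rest A$.

For $j=0,1$, add to $q^j$ the pair $(\zeta,t)$ and the copy of $a'\rest A_j$ on
$N_k$. This gives a $Z_{\tau_k}$-pair with $w^j_t[k]\subseteq q^j$. Repeating the
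argument with $q^0$ and $q^1$ exchanged, we get $t'$ with
$w^{1-j}_{t'}[k]\subseteq q^j$. The resulting pair meets $O_k(T_I)$ for
$I=\{\col(w_t),\col(w_{t'})\}$. This proves $(*)$.

\smallskip
By $(*)$ and \ref{choose}, we can go through all $k<\kappa$ in turn and add to
$\cK_{\tau_k}$ a promise $(p_k,O_k(T_{I_k}))$ with $p_k\supseteq p$, keeping it
consistent. Retain $\kappa$ indices for which $I_k$ is the same set $I$, and put
$T^*=T_I$. Let $Y_k$ be the closure of $\dom(p_k)\cup\{\zeta\}$, and give $k$ the
label $(C,\bar w,\zeta,\tau_k)$.

By \ref{hyp}(d), pass to a subsystem of length $\partial$ that belongs to $\cS$,
renumbering all the data accordingly. Use it as the homogenizing stage $\beta$.
By \ref{choose}(1), the longer iteration is good.

Let $\dot H$ name the set of those $\alpha_k$ for which $(\beta,k)$ belongs to a
condition in the generic filter. Every certificate for $\{k,l\}$ includes a
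condition forcing $\dot c(\alpha_k,\alpha_l)\in I$. So all pairs from $\dot H$
have colours in $I$. For each $k<\partial$, the condition $p_k\cup\{(\beta,k)\}$
extends $p$ and forces $\alpha_k\in\dot H$. If $p$ forced $|\dot H|<\partial$,
then by the ccc and $\cf(\partial)>\omega$ it would force $\dot H$ into a ground
model set of size $<\partial$. This is impossible. So some extension of $p$
forces $|\dot H|=\partial$.
\end{proof}

\begin{conclusion}\label{concl}
Under Hypothesis \ref{hyp}, some ccc forcing of size $\mu$ forces
$2^{\aleph_0}=\mu$ and $\theta\to[\partial]^2_{n,2}$ for all $n<\omega$.
\end{conclusion}

\begin{proof}
Consider triples $(n,p,f)$, where $p$ is a finite subset of $\mu\times\partial$,
and $f$ assigns to each member of $[\theta]^2$ a countable subset of
$[\mu\times\partial]^{<\omega}\times n$. There are $\mu^\theta=\mu$ of them. List
each one at unboundedly many even ordinals in $[\theta,\mu)$.

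Build a good iteration of length $\mu$. Suppose that the triple listed at $\beta$
consists of $n$, a condition of the iteration so far, and antichains of that
iteration defining a name for a colouring $[\theta]^2\to n$. Then choose stage
$\beta$ by \ref{step}. Make all other stages Cohen. Goodness is preserved at
Cohen stages and at limits by \ref{choose}(1).

The final forcing is ccc by \ref{ccc}. It has size $\mu=\mu^{\aleph_0}$ and adds
$\mu$ Cohen reals, so it forces $2^{\aleph_0}=\mu$. Any condition and any name
for a colouring give a triple as above. Since $\cf(\mu)>\theta$, this triple
involves a bounded set of stages, so it is treated at some stage. Initial
segments are complete subforcings, so the conditions forcing the required set to
exist are dense.
\end{proof}

It remains to supply the uniform systems and to force the hypothesis. The next
fact does not use \ref{hyp}.

\begin{fact}\label{delta}
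Consider a ccc iteration of length in $[\theta,\mu]$ whose first $\theta$ stages
are Cohen, and a name $\dot c$ for a function $[\theta]^2\to n$. There are a
uniform system of length $\kappa$ and an increasing sequence
$\langle\alpha_k:k<\kappa\rangle$ in $\theta$ such that, for densely many
$w\in\bbP_C$, the conditions $s_{kl}(w)$ with $k<l$ all force the same value for
the respective $\dot c(\alpha_k,\alpha_l)$.
\end{fact}

\begin{proof}
For $\alpha<\beta<\theta$, choose a closed set $X_{\alpha\beta}$ of size
$\partial$ that contains $\alpha$ and the domains of the members of a maximal
antichain deciding $\dot c(\alpha,\beta)$. Fix a bijection
$x_{\alpha\beta}:\partial\to X_{\alpha\beta}$. The \emph{type} of $(\alpha,\beta)$
is the pullback to $\partial$ of the memories, the certificates, and, for each
colour, the set of conditions in $\bbP_{X_{\alpha\beta}}$ that force
$\dot c(\alpha,\beta)$ to be that colour. There are at most $2^\partial<\kappa$
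types.

For large regular $\chi$, take $M\prec H(\chi)$ of size $\kappa$ that contains
these data, includes $\kappa$, and is closed under sequences of length
$<\kappa$. Let $\alpha^*=M\cap\theta$. We choose $\alpha_l<\alpha^*$ by recursion
on $l<\kappa$, writing $x_{kl}$ and $X_{kl}$ for $x_{\alpha_k\alpha_l}$ and
$X_{\alpha_k\alpha_l}$, and $y_k$ for $x_{\alpha_k\alpha^*}$. At step $l$ put
\[
K_l=\bigcup_{j<k<l}X_{jk}\ \cup\ \bigcup_{k<l}(M\cap X_{\alpha_k\alpha^*}).
\]
This is a subset of $M$ of size $<\kappa$. By closure and elementarity, there is
$\alpha_l\in M\cap\theta$ above the earlier choices such that, for all $k,k'<l$,
$i,i'<\partial$ and $z\in K_l$:
\begin{itemize}
\item $(\alpha_k,\alpha_l)$ and $(\alpha_k,\alpha^*)$ have the same type;
\item $x_{kl}(i)=x_{k'l}(i')$ if and only if $y_k(i)=y_{k'}(i')$;
\item $x_{kl}(i)=z$ if and only if $y_k(i)=z$.
\end{itemize}

We now thin out the indices three times, always keeping $\kappa$ of them.

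First, arrange that the type of $(\alpha_k,\alpha^*)$ and the set
$L=\{i:y_k(i)\in M\}$ are constant. By the $\Delta$-system lemma, arrange also
that for some $L'\subseteq\partial$ the function $y_k\rest L'$ is constant and the
sets $y_k[\partial\setminus L']$ are pairwise disjoint. For $k<l$ we then have:
\begin{enumerate}[(a)]
\item $x_{kl}\rest L=y_k\rest L$, and $x_{kl}[\partial\setminus L]$ is disjoint
from $K_l$;
\item $z_l=x_{kl}\rest L'$ depends only on $l$;
\item the sets $E_{kl}=x_{kl}[\partial\setminus(L\cup L')]$ are pairwise disjoint.
\end{enumerate}
For (c), use the choice of $L'$ when the upper indices are equal, and (a) when
they differ. Moreover, $y_k[L]=X_{kl}\cap X_{kl'}$ for $k<l<l'$, and
$z_l[L']=X_{kl}\cap X_{k'l}$ for $k<k'<l$. So after we drop the first two
indices, all these sets are closed. Let $V_k=y_k[L]\cup z_k[L']$.

Second, each $V_m$ meets at most $\partial$ of the sets $E_{kl}$. Apply the free
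set theorem to the map sending $m$ to the set of indices occurring in these
pairs. Afterwards no $V_m$ meets any $E_{kl}$.

Third, arrange that the $V_k$ form a $\Delta$-system with root $E_\emptyset$.
There are only $2^\partial$ patterns of equalities among $y_k\rest L$, $z_k$ and
the root. So we may assume that the maps $y_k(i)\mapsto y_l(i)$ for $i\in L$ and
$z_k(i)\mapsto z_l(i)$ for $i\in L'$ combine to a bijection $V_k\to V_l$ that fixes
the root pointwise. This bijection is an isomorphism on each of the two closed
pieces, because all types are equal. Hence it is an isomorphism.

Let $E_k=V_k\setminus E_\emptyset$. Index the sets $E_k$ compatibly with these
bijections, index $E_{kl}$ by $x_{kl}$, and renumber. Since $\alpha_k\in V_k$ and
$|E_\emptyset|\le\partial$, the sets $E_k$ are nonempty. With empty $Y_k$ and
trivial labels we have a system in which $N_k=V_k$ and
$N_{kl}=V_k\cup V_l\cup X_{kl}$. For $k<l$ and $k'<l'$, the map
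$s_{k'l'}\circ s_{kl}^{-1}$ is an isomorphism on each of these three closed sets,
and on $X_{kl}$ it equals $x_{k'l'}\circ x_{kl}^{-1}$. So the system is uniform.
The required dense set consists of those $w$ for which $s_{kl}(w)\rest X_{kl}$
decides $\dot c(\alpha_k,\alpha_l)$.
\end{proof}

\begin{fact}\label{prep}
Some $({<}\kappa)$-complete $\kappa^+$-cc forcing $\bbR$ of size $\mu$ forces
Hypothesis \ref{hyp} and preserves the assumptions on $\partial,\kappa,\theta,\mu$.
\end{fact}

\begin{proof}
A condition is a time function $r$, defined on a family of fewer than $\kappa$
systems of length $\le\partial$, that satisfies \ref{hyp}(a)--(c). The order is
extension of functions. Let $W(r)=\bigcup\{W(S):S\in\dom(r)\}$, a set of size
$<\kappa$. Clearly $|\bbR|=\mu$, and unions of chains of length $<\kappa$ are
conditions.

Since $\kappa^{<\kappa}=\kappa$, any $\kappa^+$ conditions include two, $r$ and
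$r'$, with a bijection $\pi:W(r)\to W(r')$ that fixes $W(r)\cap W(r')$ pointwise
and carries $r$ to $r'$, leaving times and labels unchanged. A system in both
domains is fixed by $\pi$, so $r\cup r'$ is a function. For $X,X'\subseteq W(r)$
we have $X\cap\pi[X']\subseteq X\cap X'$. It follows that, for $S,S'\in\dom(r)$,
replacing one of them by its image under $\pi$ preserves being twins and
preserves escaping. So $r\cup r'$ is a condition, and $\bbR$ is $\kappa^+$-cc.

Thus cardinals, cofinalities and $H(\kappa)$ are preserved. Counting names shows
that $\mu^\theta=\mu$ still holds. The union of the generic filter satisfies
\ref{hyp}(a)--(c).

For (d), let $r_0$ force that $\dot S$ is a system of length $\kappa$. We build an
increasing sequence $\langle r_l:l\le\partial\rangle$ of conditions and an
increasing function $h:\partial\to\kappa$.

At step $l$, consider in the extension the sets
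$E_m\cup\bigcup_{k<l}E_{h(k),m}$, for $m<\kappa$ above all earlier values of $h$.
They are pairwise disjoint, so one of them is disjoint from $W(r_l)$. Choose
$r_{l+1}$ that decides such an $m=h(l)$ and, using completeness, decides all of
$\dot S$ on the indices chosen so far.

At a limit $\delta\le\partial$, the subsystem $S_\delta$ on $h[\delta]$ has been
decided. It escapes $W(r_l)$ for every $l<\delta$, and its proper initial
segments of limit length have already been added. So we get a condition
$r_\delta$ by adding $S_\delta$ to $\bigcup_{l<\delta}r_l$, with a time greater
than all times used so far. Finally, $r_\partial$ forces that $S_\partial$ is a
subsystem of $\dot S$ that belongs to $\cS$.
\end{proof}

\end{document}
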